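\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\traces}{\mathcal{T}}
\newcommand{\sweep}{\textup{SWEEP}}
\newcommand{\localg}{\textup{LOCAL}}
\newcommand{\absorb}{\textup{ABSORB}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Minimum Chain Cover in Linear Time\\
up to a Subpolynomial Factor in the Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimum chain cover (MCC) problem asks to cover the vertices of a directed acyclic graph (DAG) $G=(V,E)$ with the fewest chains. The optimal number $k$ of chains is the width of $G$.

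The fastest known algorithms pay either a polynomial in the width, as in $O(k(|V|+|E|)\log|V|)$ [M\"akinen et~al., TALG] and $O(k^2|V|+|E|)$ [C\'aceres et~al., 2022], or a maximum flow (MF) computation on the whole graph, as in $O(T_{MF}(|E|)+(|V|+|E|)\log k)=|E|^{1+o(1)}$ [C\'aceres, ICALP 2023].

We give a deterministic algorithm that takes $O((|V|+|E|)\,k^{o(1)})$ time. Its overhead is subpolynomial and depends only on the width. The running time is also $O(k^{1+o(1)}|V|+|E|)$, and within this second bound we compute a minimum path cover, whose total length can be $\Omega(k|V|)$.

The algorithm is a reduction to MF on graphs whose size is bounded in terms of $k$. It summarizes each prefix of a topological order by at most $k^2$ vertices, and it uses a few flow computations to discard almost all vertices before they enter the summary.
\end{abstract}

\section{Introduction}

A \emph{chain} of a DAG $G=(V,E)$ is a sequence of vertices in which each one reaches the next, and a \emph{minimum chain cover} (MCC) is a smallest family of chains containing all vertices. By Dilworth's theorem~\cite{dilworth50}, its size $k$, the \emph{width} of $G$, is also the size of a \emph{maximum antichain} (MA) and of a \emph{minimum path cover} (MPC). In applications such as pangenomics~\cite{makinen} the graph is huge while its width is small. This makes it natural to ask how close to linear the running time can be as a function of $k$ alone.

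\medskip\noindent\textbf{Early algorithms for MCC.}
Fulkerson~\cite{fulkerson} reduced the problem to bipartite matching in the transitive closure. Ntafos and Hakimi~\cite{ntafos} reduced MPC to minimum flow, which avoids the closure. Algorithms sensitive to the width came later, with running times $O(k|V|^2)$ for transitive DAGs by Felsner et~al.~\cite{felsner} and $O(|V|^2+k\sqrt{k}|V|)$ by Chen and Chen~\cite{chenchen}.

\medskip\noindent\textbf{The fastest known algorithms.}
One line of work pays a polynomial in $k$. M\"akinen et~al.~\cite{makinen} obtain $O(k(|V|+|E|)\log|V|)$ time, and C\'aceres et~al.~\cite{soda22,mpcfull} obtain $O(k^2|V|+|E|)$. Both algorithms output an MPC, whose total length is $\Omega(k|V|)$ on some graphs~\cite{caceres}.

A second line solves a flow problem on the whole graph. Kogan and Parter obtain $\widetilde O(|E|+|V|^{3/2})$~\cite{kp22} and $\widetilde O(\sqrt k|V|+|E|^{1+o(1)})$~\cite{kp23} time. C\'aceres~\cite{caceres} obtains $O(T_{MF}(|E|)+(|V|+|E|)\log k)$, where $T_{MF}$ is the cost of \emph{maximum flow} (MF). This is $|E|^{1+o(1)}$ by the algorithm of Chen et~al.~\cite{chen22}, and the bound has since become deterministic~\cite{detflow,kyng26}. However, the overhead in the known bounds for these solvers grows faster than every power of $\log|V|$, however small $k$ is.

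We show that the solver only has to run on graphs whose size is bounded in terms of $k$. Let
\[
\gamma(x)=\max_{1\le y\le x}\frac{T_{MF}(y)}{y}
\qquad\text{and}\qquad
\mu=\min\{|V|+|E|,\;k|V|\}.
\]
Thus $\gamma(x)$ is the overhead of the solver on graphs of size at most $x$.

\begin{restatable}{theorem}{mainTheorem}\label{thm:main}
Given a DAG $G=(V,E)$ of width $k\ge2$ and an integer $d\ge1$, an MCC and an MA of $G$ can be computed in time
\[
O\!\left(|E|+\mu\cdot d\,k^{1/d}\log^2k\cdot\gamma\big(k^{O(d)}\big)\right).
\]
The hidden constants are absolute. The algorithm does not need to know $k$, and it is deterministic apart from its calls to the MF solver.
\end{restatable}

Letting $d$ grow slowly with the width gives the following bounds, in which $k^{o(1)}$ stands for a function of $k$ alone.

\begin{restatable}{corollary}{subpoly}\label{cor:mcc}
An MCC and an MA of a $k$-width DAG can be computed deterministically in time $O(|E|+\mu\,k^{o(1)})$. This is both $O((|V|+|E|)\,k^{o(1)})$ and $O(k^{1+o(1)}|V|+|E|)$.
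\end{restatable}

\begin{restatable}{corollary}{pathCover}\label{cor:mpc}
An MPC of a $k$-width DAG can be computed deterministically in time $O(k^{1+o(1)}|V|+|E|)$.
\end{restatable}

Corollary~\ref{cor:mcc} replaces the factor $|E|^{o(1)}$ of~\cite{caceres} by $k^{o(1)}$. For example, if $|E|=O(|V|)$ and $k=\log^{10}|V|$, the best of the earlier bounds is $O(|V|\log^{11}|V|)$, and ours is $|V|(\log|V|)^{o(1)}$. When $k=|V|^{\Omega(1)}$ our bound is again almost linear and we claim no gain. Corollary~\ref{cor:mpc} lowers the exponent of $k$ in~\cite{mpcfull} from $2$ to $1+o(1)$, and the worst-case output size rules out any exponent below $1$.

With a near-linear MF solver, the factor $k^{o(1)}$ in both corollaries would become $\log^{O(1)}k$. Conversely, such a bound for MCC would give bipartite matching in near-linear time, by orienting all edges from one side to the other.

\medskip\noindent\textbf{Sweeping with a small summary.}
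The closest technique is that of C\'aceres et~al.~\cite{wg21}, who extend an idea of Felsner et~al.~\cite{felsner}. They compute an MA by sweeping a topological order while storing up to $2^k$ \emph{frontier antichains}, together with the reachability from their vertices. They ask whether the union of these antichains has size polynomial in $k$. We show that it has at most $k^2$ vertices. This alone does not give a fast algorithm, since updating such a summary takes $k^{O(1)}$ time per vertex.

Our main idea is that almost no vertex has to enter the summary. One parametric flow computation along a chain finds long stretches of that chain such that every vertex lying between two vertices of a stretch can be discarded. Where many chains are strongly connected to one another by edges, a few such computations deal with all of them. Elsewhere the graph splits into pieces with far fewer chains, and we recurse. Discarded vertices still transmit reachability, but they can be swept in constant amortized time per edge.

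Section~\ref{sec:sweep} develops the summary and the data structure maintaining it. Section~\ref{sec:mcc} gives the algorithm.

\section{Notation and preliminaries}\label{sec:prelim}

\noindent\textbf{Graphs.}
The \emph{size} $|H|$ of a graph $H$ is its number of vertices plus edges, and $N^-(v)$ is the set of in-neighbors of $v$. We write $u\preceq v$ if $u$ reaches $v$, allowing $u=v$, and $u\prec v$ if moreover $u\ne v$. For $X\subseteq V$, let $\dn X$ be the set of vertices reaching $X$ and $\up X$ the set of vertices reached from $X$. We abbreviate $\dn\{v\}$ to $\dn v$. The set $X$ is a \emph{down-set} if $X=\dn X$ and an \emph{up-set} if $X=\up X$. An \emph{antichain} is a set of pairwise incomparable vertices. We denote by $w(X)$ the largest size of an antichain contained in $X$, where reachability always refers to the whole graph. By Dilworth's theorem, $X$ can be partitioned into $w(X)$ chains and no fewer.

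We work on a word RAM with $\Theta(\log|V|)$-bit words. In linear time we fix a topological order and sort all in-neighbor lists by it. An \emph{interval} is a set $I$ of consecutive vertices in this order. A path between two vertices of $I$ stays in $I$. To \emph{sparsify} a DAG with respect to a partition into chains is to keep, for every vertex, only the edge from its last in-neighbor on each chain~\cite{jagadish,soda22}. This takes linear time. It removes only transitive edges, so it preserves reachability.

\medskip\noindent\textbf{Flows.}
Let $T_{MF}(x)\ge x$ bound the time to find an integral maximum flow in a graph of size at most $x$ with integer capacities at most $x^2$. Instances of size at most $x$ and total size $y$ are then solved in time $O(y\,\gamma(x))$. The deterministic algorithm of van den Brand et~al.~\cite[Theorem 1.1]{detflow} has $\gamma(x)=x^{o(1)}$. An explicit deterministic bound is $\gamma(x)=\exp(O(\log^{20/21}x\,\log\log x))$, by Kyng et~al.~\cite{kyng26}.

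The \emph{flow reduction}~\cite{ntafos} of a DAG $H$ has a source $s$, a sink $t$, edges $(s,v^i)$, $(v^i,v^o)$, $(v^o,t)$ for every vertex $v$, and an edge $(u^o,v^i)$ for every edge $(u,v)$. Given a vertex set $S$, we demand one unit of flow on $(v^i,v^o)$ for each $v\in S$. The least value of a feasible flow is the least number of paths covering $S$, which is $w(S)$. Such a flow is found with one MF call, starting from one path per vertex. C\'aceres~\cite[Corollary 2 of the arXiv version]{caceres} shows that an integral flow of value $h$ can be turned, in $O(|H|\log(h+1))$ time, into $h$ disjoint chains covering the vertices that carry flow. Dropping the vertices outside $S$ gives the following form of his theorem.

\begin{lemma}[\cite{caceres}]\label{lem:cover}
Given a DAG $H$ and a nonempty set $S$ of its vertices, we can partition $S$ into $w(S)$ chains in time $O(|H|\,(\gamma(O(|H|))+\log w(S)))$.
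\end{lemma}

We also need the widths of several nested sets at once. Picard~\cite{picard} showed that a down-set of maximum weight in a vertex-weighted DAG is found by one minimum cut computation on a graph of proportional size, with capacities at most one plus the total absolute weight. We combine this with the standard nesting property of parametric cuts (see~\cite{ggt}).

\begin{lemma}\label{lem:param}
Given a DAG $H$, a set $S$ of its vertices and a chain $x_1\prec\dots\prec x_p$ with $p\ge1$, we can compute $w(S\setminus\dn x_j)$ for all $j$, and a maximum antichain of $S$, in time $O(|H|\,\gamma(O(|H|))\log(p+1))$.
\end{lemma}
\begin{proof}
Remove $s$ and $t$ from the flow reduction. For $v\in S$ give weight $1$ to $v^i$ and $-1$ to $v^o$, and give weight $0$ to all other vertices. The weight of a down-set $Z$ is the size of $A_Z=\{v\in S\mid v^i\in Z,\ v^o\notin Z\}$. This set is an antichain, because $u\prec v$ and $v^i\in Z$ force $u^o\in Z$. It avoids $\dn x_j$ if $x_j^o\in Z$. Conversely, an antichain $A\subseteq S\setminus\dn x_j$ is contained in $A_Z$ for $Z=\dn(\{x_j^o\}\cup\{v^i\mid v\in A\})$. Hence $w(S\setminus\dn x_j)$ is the maximum weight of a down-set containing $B_j=\dn x_j^o$. In the same way, an unconstrained optimum gives a maximum antichain of $S$.

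We have $B_1\subseteq\dots\subseteq B_p$, and one backward pass labels each vertex with the first $B_j$ containing it. Find an optimum $Z$ for the median index $j$, by applying Picard's reduction to the graph without $B_j$. Let $Z'$ be an optimum for another index $j'$. The weights of $Z\cap Z'$ and $Z\cup Z'$ have the same sum as those of $Z$ and $Z'$. If $j'<j$, then $Z\cup Z'$ is feasible for $j$, so $Z\cap Z'$ is optimal for $j'$. If $j'>j$, then $Z\cap Z'$ is feasible for $j$, so $Z\cup Z'$ is optimal for $j'$. We therefore solve the smaller indices recursively on the subgraph induced by $Z$. We solve the larger ones on the subgraph induced by its complement, adding the weight of $Z$. There are $O(\log(p+1))$ levels, and the graphs of one level are disjoint.
\end{proof}

\section{Frontiers and the \sweep{} operation}\label{sec:sweep}

We define the \emph{frontier} of a set $S\subseteq V$ as
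\[
F(S)=\{v\in S\mid w(S\setminus\dn v)<w((S\setminus\dn v)\cup\{v\})\}.
\]
The frontier is small, and two equal widths certify that many vertices are outside it.

\begin{lemma}\label{lem:frontier}
For every $S\subseteq V$ we have $|F(S)|\le w(S)^2$. Moreover, if $x\prec v\preceq y$ and $w(S\setminus\dn x)=w(S\setminus\dn y)$, then $v\notin F(S)$.
\end{lemma}
\begin{proof}
If $v\in F(S)$ and $x\prec v\preceq y$, then
\[
w(S\setminus\dn y)\le w(S\setminus\dn v)<w((S\setminus\dn v)\cup\{v\})\le w(S\setminus\dn x),
\]
where the outer inequalities come from inclusions. This proves the second claim. It also shows that $w(S\setminus\dn v)$ strictly decreases along any chain of $F(S)$. These values lie in $\{0,\dots,w(S)-1\}$, so such a chain has at most $w(S)$ vertices. Finally, $S$ is a union of $w(S)$ chains.
\end{proof}

We say that $S'\subseteq S$ \emph{represents} $S$ if $w(S'\cap U)=w(S\cap U)$ for every up-set $U$. This relation is transitive and implies $w(S')=w(S)$. A \emph{safe deletion} from $S$, with a down-set $W$ as its \emph{witness}, removes any subset of $(S\cap W)\setminus F(S\cap W)$. Whether a deletion is safe depends only on $S\cap W$. The next proof uses the exchange argument behind the lattice of maximum antichains~\cite{dilworth60}.

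\begin{lemma}\label{lem:safe}
Let $W$ be a down-set, $A\subseteq S$ an antichain and $v\in(A\cap W)\setminus F(S\cap W)$. Then there is an antichain $A^*\subseteq S\cap\up A$ with $|A^*|\ge|A|$ and $v\notin A^*$. Consequently, the result of a safe deletion from $S$ represents $S$.
\end{lemma}
\begin{proof}
Let $A_1=A\cap W$ and $Y=(S\cap W)\setminus\dn v$, so that $A_1\subseteq Y\cup\{v\}$. As $v\notin F(S\cap W)$, some maximum antichain $B$ of $Y\cup\{v\}$ lies in $Y$. The set $B\cup\{v\}$ is not an antichain and $B$ avoids $\dn v$, so $v\in\dn B$. Put
\[
A'=(A_1\setminus\dn B)\cup(B\cap\up A_1),\qquad
B'=(A_1\cap\dn B)\cup(B\setminus\up A_1).
\]
In either union, take $x$ in the first part and $y$ in the second. By definition $x\not\preceq y$. Also, $y\prec x$ would give two comparable vertices of $A_1$ in the case of $A'$, and of $B$ in the case of $B'$. So both unions are disjoint and both are antichains. Thus $|A'|+|B'|=|A_1|+|B|$ and $|B'|\le|B|$, which gives $|A'|\ge|A_1|$. Moreover, $v\notin A'$ and $A'\subseteq W\cap\up A_1$. A vertex of $A\setminus W$ does not reach $A'$ because $W$ is a down-set. It is not reached from $A'$ because $A$ is an antichain. Hence $A^*=A'\cup(A\setminus W)$ is as required.

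Now let $U$ be an up-set, and choose a maximum antichain $A$ of $S\cap U$ minimizing $|\up A|$. Suppose a safe deletion removes some $v\in A$. Then $A^*$ is a maximum antichain of $S\cap U$ too. Since $v$ is minimal in $\up A$, we have $\up A^*\subseteq\up A\setminus\{v\}$, a contradiction. So $A$ survives the deletion.
\end{proof}

In~\cite{wg21}, an antichain $A$ is a frontier antichain if $\up A$ contains no other antichain of size $|A|$. Lemma~\ref{lem:safe} with $S=W=V$ shows that all of them lie in $F(V)$. Their union thus has at most $k^2$ vertices.

\medskip\noindent\textbf{The data structure.}
We maintain a down-set $D$ of \emph{swept} vertices, initially empty, and a set $S$ of \emph{active} vertices, initially $V$. The \emph{summary} is $R=S\cap D$, and we will keep $|R|\le w(D)^2$. The \emph{trace} of $u\in D$ is $\tr(u)=R\cap\dn u$. Traces are nested along a chain. Hence the family $\traces$ of distinct traces is a union of $w(D)$ chains under inclusion, and $|\traces|\le w(D)(|R|+1)$.

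Vertices arrive in \emph{blocks}, which are consecutive intervals. Let $Q$ be the current block, let $D^0$ and $R^0$ be the values of $D$ and $R$ when it starts, and put
\[
\kappa=w(D^0)+w(Q)+1.
\]
Then $2\le\kappa\le2k+1$, and every subset of $D^0\cup Q$ has width less than $\kappa$. The block comes with a partition into $w(Q)$ chains, called \emph{lanes}. It also comes with sets $K(v)\subseteq N^-(v)$ of fewer than $\kappa$ \emph{kept} in-neighbors for each $v\in Q$, such that
\begin{equation}\label{eq:kept}
x\in R^0\cup Q\ \text{ and }\ x\prec v\quad\Longrightarrow\quad x\preceq u\ \text{ for some }u\in K(v).
\end{equation}
Section~\ref{sec:mcc} constructs these objects. An edge $(u,v)$ is \emph{kept} if $u\in K(v)$, and for $X\subseteq Q$ we write $\|X\|=\sum_{v\in X}(1+|K(v)|)$.

A set $X\subseteq Q\setminus D$ is \emph{ready} if $D\cup X$ is a down-set. Any vertices $x\prec v$ of a ready set $X$ are joined by a path of kept edges inside $X$. Indeed, the vertex $u$ in~\eqref{eq:kept} lies in $D\cup X$, it is not in $D$ because $x\notin D$, and we can repeat the argument with $u$. We support two operations.
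\begin{itemize}
\item[--] $\sweep(v)$, for $\{v\}$ ready: adds $v$ to $D$, and possibly performs a safe deletion from $S$ whose witness is the new $D$.
\item[--] $\localg(X)$, for $X$ ready: returns a DAG whose vertices include $R\cup X$, and whose reachability on $R\cup X$ is that of $G$.
\end{itemize}
Between operations the user may deactivate unswept vertices, which does not affect $R$ or the traces.

\begin{lemma}\label{lem:sweep}
There are an absolute integer constant $b$ and a data structure with the following guarantees.
\begin{enumerate}
\item Sweeping all vertices of $Q$ takes $O(\|Q\|+(a+1)\kappa^b)$ amortized time, where $a$ is the number of vertices of $Q$ that are active when swept.
\item $\localg(X)$ takes $O(\|X\|+w(D)^b)$ time.
\item The member of $\traces$ equal to $\tr(u)$ is found in constant time. The value $w(R)$, and a partition of $\traces$ into at most $w(D)$ chains under inclusion, are found in $O(1+w(D)^b)$ time.
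\end{enumerate}
\end{lemma}
\begin{proof}
We store $R$, one \emph{record} for each member of $\traces$, and a table of all inclusions between records. Each swept vertex points to a \emph{handle}, each handle points to a record, and each record lists its handles. The traces determine the order on $R$. So the third item only involves following pointers and applying a polynomial-time algorithm~\cite{fulkerson} to explicit posets of size $w(D)^{O(1)}$.

Consider $\sweep(v)$. By~\eqref{eq:kept}, the trace of $v$ is the union of $\tr(u)$ over $u\in K(v)$, together with $v$ if $v$ is active. Call the operation \emph{light} if $v$ is inactive, has a predecessor $v'$ on its lane, and $\tr(u)\subseteq\tr(v')$ for all $u\in K(v)$. The table decides this in $O(1+|K(v)|)$ time. In a light operation $\tr(v)=\tr(v')$, so we just give $v$ the handle of $v'$.

Otherwise the operation is \emph{heavy}. We compute $\tr(v)$, create a record and a handle for it, and add $v$ to $D$. We then deactivate $R\setminus F(R)$. This is a safe deletion, and it restores $|R|\le w(D)^2$ by Lemma~\ref{lem:frontier}. Finally we intersect all records with the new $R$, merge equal records, and rebuild the table. Apart from moving handles, this takes $\kappa^{O(1)}$ time. In a merge we move the handles of the younger record to the older one. For a fixed handle, consider the number of existing records older than its record. This number starts at $\kappa^{O(1)}$, never increases, and drops whenever the handle moves. So the operation creating a handle can pay for all its moves, including those in later blocks.

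We now count the heavy operations. At most $a$ of them sweep an active vertex, and fewer than $\kappa$ sweep the first vertex of a lane. In any other, some $r\in R$ reaches $v$ but not $v'$, so $v$ is the first vertex of its lane reached by $r$. During the block at most $|R^0|+a\le\kappa^2+a$ vertices ever belong to $R$. Hence there are at most $a+\kappa+\kappa(\kappa^2+a)$ heavy operations, which proves the first item.

The graph $\localg(X)$ has vertex set $R\cup\traces\cup X$. Its edges are $(r,r')$ for $r\prec r'$ in $R$, $(r,\tau)$ for $r\in\tau\in\traces$, the kept edges inside $X$, and $(\tr(u),v)$ for $v\in X$ and $u\in K(v)\cap D$. Every path between vertices of $R\cup X$ in this graph yields one in $G$. Conversely, let $x\prec v$ be in $R\cup X$. If $v\in R$, then $x\in R$ and there is an edge. Otherwise take $u$ as in~\eqref{eq:kept}. If $u\in D$, then $x\in\tr(u)$ and $x,\tr(u),v$ is a path. If $u\in X$, we use induction along the topological order.
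\end{proof}

\section{An MCC algorithm with overhead $k^{o(1)}$}\label{sec:mcc}

Our algorithm sweeps all blocks but the last, covers the summary and the last block optimally, and then extends this cover backwards through the blocks. Fix $b$ as in Lemma~\ref{lem:sweep} and let $c=3b+9$. For a block $Q$ we use the abbreviations
\[
\mu(Q)=\sum_{v\in Q}\min\{1+|N^-(v)|,\,k\},\qquad
\Gamma=d\,\kappa^{1/d}\log^2\kappa\cdot\gamma\big(\kappa^{O(d)}\big).
\]
The values $\mu(Q)$ sum to at most $\mu$, and $\|Q\|\le3\mu(Q)$ because $\kappa\le3k$.

\medskip\noindent\textbf{Building a block.}
We choose the length of a block by doubling, which is why $k$ need not be known. Its lanes are computed by the divide-and-conquer scheme of~\cite{soda22}, with Lemma~\ref{lem:cover} as the combining step.

\begin{lemma}\label{lem:block}
Suppose that $D$ is a proper prefix of the topological order and $w(R)=w(D)$. We can construct a next block $Q$, with its lanes and kept in-neighbors, such that $|Q|\le2\kappa^{cd}$, and $|Q|\ge\kappa^{cd}$ unless $Q=V\setminus D$. The time is $O(\sum_{v\in Q}|N^-(v)|+w(D)^b+\mu(Q)\,\Gamma)$.
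\end{lemma}
\begin{proof}
To partition an interval $I$ into $w(I)$ chains, we first solve its two halves recursively, which gives at most $2w(I)$ chains. We take the edges surviving in the halves together with the edges between the halves, sparsify with respect to these chains, and apply Lemma~\ref{lem:cover}.

We try as $Q$ the first $1,2,4,\dots$ unswept vertices, or all of them if fewer remain. Each candidate serves as the already solved first half of the next. For each one we evaluate $\kappa=w(R)+w(Q)+1$, and we stop when $|Q|\ge\kappa^{cd}$ or $Q=V\setminus D$. The previous candidate, if any, failed this test with a value of $\kappa$ that was no larger. Thus $|Q|\le2\kappa^{cd}$.

The whole recursion has $O(d\log\kappa)$ levels. The sparsified graphs have size $\kappa^{O(d)}$ each, and total size $O(\mu(Q))$ per level. An edge joins two halves at most once, and the sorted in-neighbor lists deliver such edges in constant time each. This is within the claimed time.

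Finally, $K(v)$ contains the last in-neighbor of $v$ on each lane. We also partition $\traces$ into at most $w(D)$ chains. For each of them we keep, among the in-neighbors of $v$ in $D$ whose trace is on that chain, one with the largest trace. So $|K(v)|<\kappa$, and $K(v)$ is found in $O(1+|N^-(v)|)$ time. To check~\eqref{eq:kept}, let $x\preceq u\in N^-(v)$. If $u\in Q$, then $u$ reaches the kept in-neighbor on its lane. If $u\in D$, then $x\in\tr(u)$, which is contained in the trace of a kept in-neighbor.
\end{proof}

\noindent\textbf{Sweeping a block.}
By Lemma~\ref{lem:sweep}, a block with $|Q|\ge\kappa^{cd}$ is swept in $O(\|Q\|)$ time if only $O(|Q|/\kappa^b)$ of its vertices are active when their turn comes. We achieve this with a recursive procedure $\absorb(X)$, which sweeps a ready set $X$. Its parameters are
\[
L=\kappa^{b+4}\qquad\text{and}\qquad\rho=\lceil\kappa^{1/d}\rceil\ge2 .
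\]

If $|X|<L$ we sweep $X$ directly. Otherwise we cut $X$, listed in topological order, into $L$ consecutive \emph{windows} of at most $2|X|/L$ vertices each. The \emph{lane graph} of a window has a node for each lane meeting the window. It has an arc from the lane of $u$ to the lane of $v$ for each kept edge $(u,v)$ inside the window. Each strongly connected component defines a \emph{cluster}, which consists of the vertices of the window on the lanes of that component. We order the clusters by window, and within a window by a topological order of the components. No kept edge inside $X$ goes to an earlier cluster. Hence each cluster is ready once the earlier ones are swept.

Let $q$ be the number of lanes meeting $X$. A cluster is \emph{large} if it meets at least $q/\rho$ lanes. We choose a set $\Pi$ of \emph{pivot} lanes meeting all large clusters by the usual greedy rule, which repeatedly takes the lane meeting the most large clusters not yet met. By averaging, each round deals with at least a $1/\rho$ fraction of them. There are at most $L\kappa$ clusters, so $|\Pi|=O(\rho\log\kappa)$. Also $|\Pi|\le q<\kappa$.

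For a pivot lane, let $x_1\prec\dots\prec x_p$ be its first vertices in the windows it meets, so $p\le L$. With $W=D\cup X$, define
\[
\varphi(j)=w((S\cap W)\setminus\dn x_j)\ \text{ for }1\le j\le p,\qquad
\varphi(0)=\kappa,\qquad\varphi(p+1)=-1.
\]
This sequence is non-increasing, and it takes the values $\kappa$ and $-1$ only at its ends. For $v\in X$, let $\lo(v)$ be the largest $j$ with $x_j\prec v$, or $0$ if there is none. Let $\hi(v)$ be the smallest $j$ with $v\preceq x_j$, or $p+1$ if there is none. Put
\[
\alpha(v)=\varphi(\lo(v))\qquad\text{and}\qquad\beta(v)=\varphi(\hi(v)).
\]
We deactivate every $v\in X$ with $\alpha(v)=\beta(v)$. For such a vertex both indices lie in $\{1,\dots,p\}$ and $x_{\lo(v)}\prec v\preceq x_{\hi(v)}$. By Lemma~\ref{lem:frontier}, this is a safe deletion with witness $W$. After treating all pivots, we sweep the large clusters and recurse on the others, as shown in Algorithm~\ref{alg:absorb}.

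\begin{algorithm}[t]
\DontPrintSemicolon
\KwIn{A nonempty ready set $X$, in topological order.}
\If{$|X|<L$}{
  $\sweep(v)$ for each $v\in X$ in topological order\;
  \Return\;
}
Cut $X$ into $L$ windows, and the windows into clusters\;
$\Pi\gets$ greedy set of lanes meeting every large cluster\;
\For{each lane in $\Pi$}{
  Compute $\varphi$ by applying Lemma~\ref{lem:param} to $\localg(X)$\;
  Deactivate every $v\in X$ with $\alpha(v)=\beta(v)$\;
}
\For{each cluster $Y$ in order}{
  \eIf{$Y$ is large}{
    $\sweep(v)$ for each $v\in Y$ in topological order\;
  }{
    $\absorb(Y)$\;
  }
}
\caption{\label{alg:absorb}The procedure $\absorb(X)$, which sweeps $X$.}
\end{algorithm}

The next lemma is the heart of the analysis. It says that a pivot lane almost always takes its whole cluster with it.

\begin{lemma}\label{lem:pivot}
Fix a pivot lane. In all but at most $3\kappa^2$ of the windows it meets, every vertex $v$ of the cluster meeting this lane satisfies $\alpha(v)=\beta(v)$.
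\end{lemma}
\begin{proof}
If $u\preceq v$ are in $X$, then $\lo(u)\le\lo(v)$ and $\hi(u)\le\hi(v)$, so $\alpha(u)\ge\alpha(v)$ and $\beta(u)\ge\beta(v)$. Each of $\alpha$ and $\beta$ takes at most $\kappa+1$ values, and therefore changes at most $\kappa$ times along any lane. We exclude every window containing two vertices of one lane that differ in $\alpha$ or $\beta$. There are at most $2\kappa^2$ such windows. We also exclude the at most $\kappa$ windows containing some $x_j$ with $\varphi(j-1)\ne\varphi(j)$.

In a remaining window, $\alpha$ and $\beta$ depend only on the lane. They do not increase along arcs of the lane graph, so they are constant on each cluster. The cluster meeting the pivot lane contains some $x_j$, and $\alpha(x_j)=\varphi(j-1)=\varphi(j)=\beta(x_j)$.
\end{proof}

\begin{lemma}\label{lem:absorb}
If $\kappa^{cd}\le|Q|\le2\kappa^{cd}$, then $\absorb(Q)$ sweeps $Q$ in $O(\mu(Q)\,\Gamma)$ amortized time. It changes $S$ only by safe deletions whose witnesses are contained in $D^0\cup Q$.
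\end{lemma}
\begin{proof}
We have already checked that the sets involved are ready and that the deletions are safe. A call at depth $j\ge0$ receives a nonempty set meeting fewer than $\kappa/\rho^j$ lanes. Since $\rho^d\ge\kappa$ and $\rho\ge2$, there are at most $\min\{d,\kappa\}$ levels. The sets of one level are disjoint. A call has at most $L\kappa$ children, so there are at most $(L\kappa)^d$ calls.

We first bound the number $a$ of vertices that are active when swept. Consider a call with $|X|\ge L$. Every large cluster meets a pivot lane, and $|\Pi|<\kappa$. By Lemma~\ref{lem:pivot}, the vertices of large clusters that remain active lie in at most $3\kappa^3$ windows, so there are at most $6\kappa^3|X|/L$ of them. Any other call sweeps fewer than $L$ vertices. Therefore
\[
a\le\kappa\cdot\frac{6\kappa^3|Q|}{L}+L(L\kappa)^d
=\frac{6|Q|+\kappa^{2b+4+(b+5)d}}{\kappa^b}\le\frac{7|Q|}{\kappa^b},
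\]
because $2b+4+(b+5)d\le cd$. By Lemma~\ref{lem:sweep}, all \sweep{} operations together take $O(\|Q\|)$ amortized time.

It remains to bound the other work in a call with $|X|\ge L$. Finding the clusters takes $O(\|X\|)$ time, and so does each greedy round. As $|X|\ge\kappa^b$, the graph $\localg(X)$ is built in time $O(\|X\|)$, and its size is $\kappa^{O(d)}$. It contains $S\cap W\subseteq R\cup X$ and the vertices $x_j$, with their correct order. So Lemma~\ref{lem:param} gives $\varphi$ in $O(\|X\|\,\gamma(\kappa^{O(d)})\log\kappa)$ time. Two passes over the kept edges inside $X$ give $\lo$ and $\hi$. With $O(\rho\log\kappa)$ pivots per call, at most $d$ levels and $\rho\le2\kappa^{1/d}$, the total is $O(\|Q\|\,\Gamma)$.
\end{proof}

\noindent\textbf{Recovering the chains.}
A representing set preserves more than the width: each of its chain partitions can be extended without raising the ends of the chains. As in Perles' proof of Dilworth's theorem~\cite{perles}, this lets us glue covers together.

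\begin{lemma}\label{lem:lift}
Let $R$ represent $P$, and let $R$ be partitioned into $h$ chains with last vertices $z_1,\dots,z_h$. Add new vertices $y_1,\dots,y_h$ and the edges $(z_j,y_j)$. Then $P\cup\{y_1,\dots,y_h\}$ has width $h$. Removing the new vertices from a minimum chain partition of this set gives a partition of $P$ into (possibly empty) chains $C_1,\dots,C_h$ with $C_j\subseteq\dn z_j$.
\end{lemma}
\begin{proof}
Consider an antichain whose new vertices are $\{y_j\mid j\in J\}$. Its other vertices lie in $P\cap U$, where $U=V\setminus\dn\{z_j\mid j\in J\}$ is an up-set. The chains with index outside $J$ cover $R\cap U$, so $w(P\cap U)=w(R\cap U)\le h-|J|$. Thus the antichain has size at most $h$. The new vertices are $h$ distinct sinks, so the width is exactly $h$ and each chain of a minimum partition ends in one of them.
\end{proof}

\begin{algorithm}[t]
\DontPrintSemicolon
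\KwIn{A DAG $G=(V,E)$ and an integer $d\ge1$.}
\KwOut{A partition $\mathcal C$ of $V$ into $k$ chains.}
$D\gets\emptyset$, $S\gets V$, $R_0\gets\emptyset$\;
\For{$i=1,2,\dots$}{
  Build the next block $Q_i$ by Lemma~\ref{lem:block}\;
  $P_i\gets R_{i-1}\cup Q_i$, $H_i\gets\localg(Q_i)$\;
  \lIf{$Q_i=V\setminus D$}{$\ell\gets i$ and leave the loop}
  $\absorb(Q_i)$\;
  $R_i\gets S\cap D$\;
}
$\mathcal C\gets$ minimum chain partition of $P_\ell$, by Lemma~\ref{lem:cover} on $H_\ell$\;
\For{$i=\ell-1,\dots,1$}{
  Let $z_1,\dots,z_h$ be the last vertices of $R_i$ on the chains of $\mathcal C$ meeting $R_i$\;
  Compute $C_1,\dots,C_h$ of Lemma~\ref{lem:lift} for $P_i$, by Lemma~\ref{lem:cover} on $H_i$ with the edges $(z_j,y_j)$\;
  For each $j$, replace by $C_j$ the prefix ending at $z_j$ of its chain in $\mathcal C$\;
}
\Return $\mathcal C$\;
\caption{\label{alg:mcc}The MCC algorithm of Theorem~\ref{thm:main}.}
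\end{algorithm}

Algorithm~\ref{alg:mcc} puts the pieces together.

\mainTheorem*
\begin{proof}
Let $D_i=Q_1\cup\dots\cup Q_i$. All deletions made while sweeping $Q_i$ have witnesses inside $D_i$, so they are safe regardless of which vertices outside $D_i$ are active. By Lemma~\ref{lem:safe}, $R_i\cup Z$ represents $R_{i-1}\cup Q_i\cup Z$ for every $Z\subseteq V\setminus D_i$. By induction it also represents $D_i\cup Z$. In particular $R_i$ represents $P_i$, and $w(R_i)=w(D_i)$ as Lemma~\ref{lem:block} requires. Likewise $P_\ell$ represents $V$. So $\mathcal C$ starts with $k$ chains, and Lemma~\ref{lem:param}, applied to $P_\ell$ in $H_\ell$ with any one-vertex chain, gives an MA of $G$.

Before iteration $i$ of the second loop, $\mathcal C$ is a chain partition of $R_i\cup(V\setminus D_i)$. Since $D_i$ is a down-set, the vertices of $R_i$ form a prefix of each chain, and these prefixes partition $R_i$. Lemma~\ref{lem:lift} therefore applies, and $H_i$ has the correct order on $P_i$. As $C_j\subseteq\dn z_j$, the replacements produce chains. They partition $P_i\cup(V\setminus D_i)=R_{i-1}\cup(V\setminus D_{i-1})$, and their number does not grow. At the end, $\mathcal C$ partitions $V$ into $k$ chains.

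For the running time, let $\kappa_i$ and $\Gamma_i$ be the values for $Q_i$. For $i\ge2$, building $Q_i$ and $H_i$ involves an additive term $w(D_{i-1})^b\le\kappa_{i-1}^b\le|Q_{i-1}|$, which we charge to the previous block. For $i=1$ this term is zero. Hence the graphs $H_i$ have total size $O(\mu)$, and $H_i$ has size $\kappa_i^{O(d)}$. We store chains as linked lists, so finding the $z_j$ and replacing the prefixes takes $O(|P_i|)$ time. By Lemmas~\ref{lem:cover}, \ref{lem:block} and~\ref{lem:absorb}, the total time is $O(|E|+\mu\max_i\Gamma_i)$. The theorem follows from $\kappa_i\le2k+1$.
\end{proof}

\subpoly*
\begin{proof}
For any fixed $\varepsilon>0$, taking $d=\lceil2/\varepsilon\rceil$ and the solver of~\cite{detflow} already gives $O(|E|+\mu k^{\varepsilon})$. To get a single algorithm, let each block use its own value $d=d(\kappa)$, for a non-decreasing function $d$. Lemma~\ref{lem:block} still holds, because $\kappa^{cd(\kappa)}$ is non-decreasing. The rest of the analysis treats each block separately, so the time is still $O(|E|+\mu\max_i\Gamma_i)$.

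Suppose that $\gamma(x)=\exp(O(\log^\theta x))$ for a constant $\theta<1$, and take $d(\kappa)=\Theta(\log^{(1-\theta)/(1+\theta)}\kappa)$. Then both $\kappa^{1/d}$ and $\gamma(\kappa^{O(d)})$ are $\exp(O(\log^{2\theta/(1+\theta)}\kappa))$, and so is $\Gamma$. The solver of~\cite{kyng26} allows $\theta=24/25$, for which the overhead is $\exp(O(\log^{48/49}k))=k^{o(1)}$.
\end{proof}

If instead $\gamma(x)=\log^{O(1)}x$, the choice $d(\kappa)=\lceil\log_2\kappa\rceil$ gives the overhead $\log^{O(1)}k$ mentioned in the introduction.

\medskip\noindent\textbf{From chains to paths.}
We conclude by turning the chains into paths. Doing this with separate graph searches could cost $k^2|V|$ even after sparsifying, so we connect nearby vertices by flows and distant ones by a search over the chains.

\begin{lemma}\label{lem:paths}
Given a partition of $V$ into $k$ chains $C_1,\dots,C_k$, we can compute $k$ paths covering $V$ in time $O(|E|+k|V|\,\gamma(O(k^3)))$.
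\end{lemma}
\begin{proof}
Sparsify $G$, so that every in-degree is at most $k$. A \emph{link} is a pair of consecutive vertices of a chain, and its \emph{span} is the difference of their positions in the topological order. The spans sum to at most $k|V|$. Let $G^+$ be $G$ with the links added as new edges. The chains define a flow of value $k$ in the flow reduction of $G^+$ that is positive on every edge $(v^i,v^o)$. We will move all flow off the links without decreasing it on any other edge.

Cut $V$ into intervals of between $k^2$ and $2k^2$ vertices, using a single interval if $|V|<k^2$. A link is \emph{long} if its ends are in different intervals. Each chain has at most $|V|/k^2$ long links, so there are at most $|V|/k$ in total. For a vertex $x$ and an index $j$, consider the edges of $G$ into $C_j$ whose tail is $x$ or a later vertex on the chain of $x$. Let $\nxt(x,j)$ be one with the earliest head, if there is any. Scanning each chain backwards gives this table in $O(k|V|)$ time.

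For a long link $(u,v)$ we run Dijkstra's algorithm on the chains. Label each chain with its earliest out-neighbor of $u$ in $G$, if any. Repeatedly settle the unsettled chain with the earliest label $x$, and improve the other labels using the heads of the edges $\nxt(x,\cdot)$. This takes $O(k^2)$ time plus the out-degree of $u$. Every label $x$ satisfies $u\prec x$, and labels are settled in increasing order.

We claim that a chain is settled with its first vertex $y$ such that $u\prec y$, whenever there is one. This is clear if $y$ is an out-neighbor of $u$. Otherwise $y$ has an in-neighbor $x'$ with $u\prec x'$. Let $x$ be the first vertex with $u\prec x$ on the chain of $x'$. It precedes $y$, so by induction its chain is settled with $x$. This happens before the chain of $y$ is settled, and it produces the label $y$.

In particular, the chain of $u$ gets the label $v$. Tracing back gives a $uv$-path in $G^+$ whose first edge belongs to $G$. Its length is at most the span of $(u,v)$, and all links on it have smaller span. We process the long links by decreasing span and move all flow of each onto its path. Afterwards no long link carries flow. Each vertex is the tail of at most one link, so the total time is $O(k^2\cdot|V|/k+k|V|)=O(k|V|)$.

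Now consider an interval $I$. Replace the flow $f\le k$ on each link $(u,v)$ inside $I$ by a supply of $f$ at $u^o$ and a demand of $f$ at $v^i$. These can be routed in the flow reduction of $G[I]$, because $u$ reaches $v$ in $G[I]$. One MF call of size $O(k|I|)=O(k^3)$, with capacities at most $k|I|\le|I|^2$, finds an integral routing. After adding these routings we have a flow of value $k$ in the flow reduction of $G$ that is positive on every $(v^i,v^o)$. We decompose it into $k$ paths in $O(k|V|)$ time.
\end{proof}

Applying Lemma~\ref{lem:paths} to the output of Corollary~\ref{cor:mcc} gives our last result.

\pathCover*

\end{document}
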